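\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ls}{\lesssim}
\newcommand{\hp}{\hat p}
\newcommand{\hq}{\hat q}
\newcommand{\M}{\mathbf M}
\newcommand{\PP}{\mathbf P}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\sh}{\mathsf s}
\newcommand{\ch}{\mathsf c}
\newcommand{\K}{\mathsf K}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\g}{\mathfrak g}
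\newcommand{\mm}{\mathfrak m}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Hilbert Expansion for the Relativistic Landau Equation\\ with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We justify the Hilbert expansion for the relativistic Landau equation without any smallness assumption. The initial distribution is smooth in space, decays faster than every power of the momentum, and has no vacuum. It may be arbitrarily far from a local Maxwellian. On every compact subinterval of the lifespan of the corresponding smooth relativistic Euler flow, the kinetic solution exists for small Knudsen number and agrees to all orders with the Hilbert expansion plus a nonlinear initial layer. To construct the layer, we prove that the spatially homogeneous relativistic Landau equation has global smooth solutions for large data and that they relax to equilibrium. This rests on an estimate for a Fisher information defined by the hyperbolic metric of the mass shell. The remainder is controlled by one weight, the sum of a multiple of the local Maxwellian and a negative power of the energy. An example shows that the Maxwellian weight of the small-data theory fails in this generality.
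\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Relativistic Landau Equation}

Coulomb collisions in a hot plasma are described by the relativistic Landau equation. We normalize the speed of light, the rest mass and the Boltzmann constant to $1$. Let $\Omega$ be $\R^3$ or $\mathbb T^3$. For $p\in\R^3$ put $p^0=\sqrt{1+|p|^2}$ and $\hp=p/p^0$. The distribution $F^\e(t,x,p)$ at Knudsen number $\e$ solves
\begin{equation}\label{main}
\T F^\e=\frac1\e\,\C[F^\e,F^\e],\qquad \T:=\p_t+\hp\cdot\nabla_x,\qquad x\in\Omega .
\end{equation}
The formal limit as $\e\to0$ is the relativistic Euler system for the density $n_0$, the velocity $u$ and the temperature $T_0$:
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\p_t(n_0u^0)+\nabla_x\cdot(n_0u)=0,\\
&\p_t\big((e_0+P_0)u^0u\big)+\nabla_x\cdot\big((e_0+P_0)u\otimes u\big)+\nabla_xP_0=0,\\
&\p_t\big((e_0+P_0)(u^0)^2-P_0\big)+\nabla_x\cdot\big((e_0+P_0)u^0u\big)=0.
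\end{aligned}\right.
\end{equation}
Here $u^0=\sqrt{1+|u|^2}$, $P_0=n_0T_0$ and $e_0=n_0K_1(1/T_0)/K_2(1/T_0)+3P_0$, with the modified Bessel functions $K_j$.

Ouyang--Wu--Xiao \cite{OWX1,OWX2} proved this limit for small Euler solutions, on a restricted time interval, and for initial data that already agree with the first terms of the Hilbert expansion. Our aim is to remove all three restrictions.

\subsection{Collision Operator}

Throughout, $\nabla$ without a subscript means $\nabla_p$. The collision operator is
\begin{equation}
\C[g,h]=\nabla\cdot J[g,h],\qquad J[g,h]=A[h]\nabla g-B[h]g,
\end{equation}
where
\[
A[h]=\int\Phi(p,q)h(q)\ud q,\qquad B[h]=\int\Phi(p,q)\nabla h(q)\ud q=-\int(\nabla_q\cdot\Phi)\,h(q)\ud q .
\]
With $\rho=p^0q^0-p\cdot q\ge1$ and $\kappa=1/(p^0q^0)$, the kernel is (see \cite{SG,ST})
\begin{equation}\label{kernel}
\begin{gathered}
\Phi=\kappa\Lambda S,\qquad \Lambda=\rho^2(\rho^2-1)^{-3/2},\\
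S=(\rho^2-1)I-(p-q)\otimes(p-q)+(\rho-1)(p\otimes q+q\otimes p).
\end{gathered}
\end{equation}
We write
\[
L_gh:=\C[g,h]+\C[h,g],\qquad \chi:=(1,p,p^0),\qquad \br f:=\int\chi f\ud p\in\R^5 .
\]
Since $\Phi(p,q)=\Phi(q,p)$ and $\Phi(p,q)(\hp-\hq)=0$, we have the conservation laws $\br{L_gh}=0$.

\subsection{Hilbert Expansion}

The Maxwellians are the functions
\[
\M_\theta=\exp(\theta\cdot\chi)=\frac{n_0}{4\pi T_0K_2(1/T_0)}\exp\Big(\frac{u\cdot p-u^0p^0}{T_0}\Big),
\]
where $\theta=(\theta_0,\dots,\theta_4)$ lies in $\Theta:=\{\theta_4<-|(\theta_1,\theta_2,\theta_3)|\}$. They satisfy $\C[\M_\theta,\M_\theta]=0$. For $f\ge0$ we denote by $\M[f]$ the Maxwellian with $\br{\M[f]}=\br f$; see Lemma \ref{match}. The system \eqref{euler} is $\br{\T\M_\theta}=0$, that is,
\begin{equation}\label{symm}
\int(\chi\otimes\chi)\M_\theta\,(\p_t+\hp\cdot\nabla_x)\theta\ud p=0 ,
\end{equation}
which is symmetric hyperbolic.

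Given initial values $F^\ini_0,F^\ini_1,\dots$, we approximate $F^\e$ by
\begin{equation}\label{expan}
F^{\e,N}(t,x,p):=\sum_{n=0}^N\e^n\Big(F_n(t,x,p)+G_n(t/\e,x,p)\Big),\qquad F_n(0)+G_n(0)=F_n^\ini .
\end{equation}
The leading term $F_0=\M$ is the local Maxwellian of the Euler solution with $\M(0)=\M[F_0^\ini]$. The other Hilbert coefficients satisfy
\begin{equation}\label{hilbert}
\T F_{n-1}=\sum_{i+j=n}\C[F_i,F_j],\qquad n\ge1 .
\end{equation}
The layer terms $G_n(\tau,x,p)$ tend to zero as $\tau\to\infty$ and satisfy, with $G_{-1}=0$,
\begin{equation}\label{layer}
\p_\tau G_n+\hp\cdot\nabla_xG_{n-1}=\sum_{i+j=n}\Big(\C[G_i,G_j]+L_{\tilde F_i}G_j\Big),\qquad
\tilde F_n:=\sum_{i+l=n}\frac{\tau^l}{l!}\,\p_t^lF_i(0).
\end{equation}
In particular, for each $x$ the function $f=\M(0)+G_0$ solves the spatially homogeneous equation
\begin{equation}\label{hom}
\p_\tau f=\C[f,f],\qquad f(0)=f^\ini ,
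\end{equation}
with $f^\ini=F_0^\ini(x,\cdot)$. The existence of all the coefficients is part of our result (Proposition \ref{coeff}).

\subsection{Notation and Convention}

The constants $c,C>0$ and those implicit in $\ls$ and $\approx$ never depend on $\e$. They may depend on the data, on $t_0$, and on the indices of the norms. The pairing in $L^2(\R^3_p)$ is $(\cdot,\cdot)$. For $l\in\mathbb Z$ and $k\in\R$, let $H^l_k$ be the space with norm
\[
|f|_{l,k}:=|(p^0)^kf|_{H^l(\R^3_p)},
\]
and put $|f|_k:=|f|_{0,k}$ and $H^l_\infty:=\bigcap_kH^l_k$. The Schwartz space is $\mathcal S$. The norm of $H^s(\Omega;H^0_k)$ is $\|\cdot\|_{s,k}$, and
\[
X^s_k:=C\big([0,t_0];H^s(\Omega;H^0_k)\big)\cap L^2\big(0,t_0;H^s(\Omega;H^1_k)\big).
\]
For a Fr\'echet space $\mathcal V$, let $H^\infty(\Omega;\mathcal V)$ consist of the smooth maps $\Omega\to\mathcal V$ for which every seminorm of every derivative lies in $L^2(\Omega)\cap L^\infty(\Omega)$. The layer terms will take values in the space $\YY$ of continuous maps $g:[0,\infty)\to H^0_\infty$ such that
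\[
\sup_{\tau\ge0}\,(1+\tau)^k|g|_k^2+\int_0^\infty(1+\tau)^k|g|_{1,k}^2\ud\tau<\infty\qquad\text{for all }k\ge0 .
\]

For $k\ge5$ our weight is
\begin{equation}\label{weight}
W:=m+\frac{\M}{\mu},\qquad m:=(p^0)^{-2k},\qquad
\mu(t):=\begin{cases}\e&\text{if }F_0^\ini=\M(0),\\ \e+(1+t/\e)^{-2}&\text{otherwise.}\end{cases}
\end{equation}
Let $\PP$ be the orthogonal projection of $L^2(\M\ud p)$ onto the span of the components of $\chi$, and let $\psi^\perp=\psi-\PP\psi$. For $g=W\psi$ define
\begin{equation}\label{ED}
E(g):=\int\frac{|g|^2}W\ud p,\qquad
D(g):=\frac1\mu\int\M\big(|\nabla\psi^\perp|^2+|\psi^\perp|^2\big)\ud p+\int m\Big(|\nabla\psi|^2+\frac{\psi^2}{p^0}\Big)\ud p .
\end{equation}
For an integer $s\ge2$, the energy and the dissipation are
\[
\EE(R):=\sum_{|\beta|\le s}\e^{|\beta|}\int_\Omega E(\p_x^\beta R)\ud x,\qquad
\DD(R):=\sum_{|\beta|\le s}\e^{|\beta|}\int_\Omega D(\p_x^\beta R)\ud x .
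\]

\subsection{Main Results}

We assume that, for some constant Maxwellian $\M_\infty=\M_{\theta_\infty}$,
\begin{equation}\label{hyp}
F_0^\ini\ge0,\qquad F_0^\ini-\M_\infty\in H^\infty(\Omega;H^0_\infty),\qquad \inf_x\int F_0^\ini\ud p>0 .
\end{equation}
No regularity in $p$ is required. By Lemma \ref{match} and the local theory of symmetric hyperbolic systems \cite{Majda}, the system \eqref{symm} with $\M(0)=\M[F^\ini_0]$ has a maximal smooth solution on an interval $[0,t_*)$, $0<t_*\le\infty$. Here smooth means that, for each $t_0<t_*$, we have $\theta-\theta_\infty\in C^\infty([0,t_0];H^\infty(\Omega))$ and $\theta$ maps $[0,t_0]\times\Omega$ into a compact subset of $\Theta$.

\begin{theorem}\label{thm1}
Assume \eqref{hyp} and take $F_n^\ini=0$ for $n\ge1$. Let $0<t_0<t_*$, $s\ge2$, $k\ge5$ and $N\ge0$. There is $\e_0>0$ such that for $0<\e\le\e_0$ the equation \eqref{main} with $F^\e(0)=F_0^\ini$ has a unique solution $F^\e\in\M_\infty+X^s_k$. This solution is nonnegative, and
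\begin{equation}\label{allorders}
\sup_{0\le t\le t_0}\|F^\e-F^{\e,N}\|_{s,k}\ls\e^{N+1}.
\end{equation}
In particular, for every $j\geq0$,
\begin{equation}\label{rate}
\|F^\e(t)-\M(t)\|_{s,k}\le C\e+C_j(1+t/\e)^{-j},\qquad0\le t\le t_0 .
\end{equation}
The last term is absent if $F_0^\ini$ is a local Maxwellian.
\end{theorem}

We deduce this from a stability theorem, which also allows data depending on $\e$.

\begin{theorem}\label{thm2}
Assume \eqref{hyp}, and let $F^\ini_n\in H^\infty(\Omega;H^0_\infty)$ for $n\ge1$. Let $0<t_0<t_*$, $s\ge2$, $k\ge5$ and $N\ge2$. There are $\e_0,c_0>0$ with the following property. If $0<\e\le\e_0$, $F^\e(0)\ge0$ and
\[
\EE_0:=\EE\big(F^\e-F^{\e,N}\big)\big|_{t=0}\le c_0\,\e^{7/2},
\]
then \eqref{main} has a unique solution $F^\e\in\M_\infty+X^s_k$. It is nonnegative, and $R=F^\e-F^{\e,N}$ satisfies
\begin{equation}\label{stab}
\sup_{0\le t\le t_0}\EE(R)+\frac1\e\int_0^{t_0}\DD(R)\ud t\ls\EE_0+\e^{2N}.
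\end{equation}
\end{theorem}

The leading layer term is provided by the next theorem.

\begin{theorem}\label{thm3}
Let $f^\ini\in H^0_\infty$ be nonnegative and nonzero. Then \eqref{hom} has a unique solution in $C([0,\infty);H^0_4)\cap L^2_{\rm loc}([0,\infty);H^1_4)$. It is nonnegative, it belongs to $C^1((0,\infty);\mathcal S)$, and $f-\M[f^\ini]\in\YY$. If $f^\ini$ ranges over a bounded subset of $H^0_\infty$ on which the mass has a positive lower bound, then $f-\M[f^\ini]$ ranges over a bounded subset of $\YY$.
\end{theorem}

In \cite{OWX1,OWX2} the error is also bounded after division by $\M^{1/2}$. Such a bound is false in the setting of Theorem \ref{thm1}, even for Maxwellian data.

\begin{proposition}\label{tail}
Let $\Omega=\R^3$. Consider the stationary Euler solution $u=0$, $n_0=1/T_0$, where $T_0(x)>0$ is smooth and constant outside a compact set. Suppose $T_0(x_0)>2T_0(x_1)$, and put $t_0=|x_1-x_0|$. Then the solution of Theorem \ref{thm1} with $F^\e(0)=\M$ satisfies
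\[
\M^{-1/2}\big(F^\e(t_0)-\M\big)\notin L^2(\R^3\times\R^3)\qquad\text{for every }0<\e\le\e_0 .
\]
\end{proposition}

\begin{remark}
The rate $\e$ in \eqref{rate} is optimal. For fixed $t>0$, \eqref{allorders} gives $\e^{-1}(F^\e-\M)(t)\to F_1(t)$, and $L_\M F_1=\T\M$. Thus $F_1(t)\neq0$ unless $\T\M(t)=0$.
\end{remark}

\begin{remark}
The data in \cite{OWX1} have the form $\sum_{n\le2\nu-1}\e^nF_n(0)+\e^\nu\M^{1/2}f^\e(0)$, with $\nu\ge2$ and $f^\e(0)$ bounded in the energy of that paper. Take $F_n^\ini=F_n(0)$, $N=2\nu-1$ and $s=2$. Then all $G_n$ vanish, $\mu=\e$, and $1/W\le\e/\M$ gives $\EE_0\ls\e^{2\nu+1}$. Since $\|R\|_{2,k}^2\ls\e^{-3}\EE(R)$, Theorem \ref{thm2} yields $\|F^\e-\M\|_{2,k}\ls\e$. For smooth coefficients this is the convergence statement of \cite{OWX1}, now for Euler solutions of any size and for every $t_0<t_*$.
\end{remark}

\begin{remark}
We say nothing about vacuum or about times $t\ge t_*$. We have not counted how many $x$-derivatives and weights of the data are needed. Some constants come from compactness arguments and are not explicit.
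\end{remark}

\subsection{Background and Literature Review}

For the Boltzmann equation, the Hilbert expansion about a smooth Euler solution was justified by Caflisch \cite{Caflisch}; see also Guo--Jang--Jiang \cite{GJJ}. Initial layers were treated by Ukai--Asano \cite{UA} and Lachowicz \cite{Lachowicz}. For relativistic Boltzmann models we refer to Speck--Strain \cite{SS}, Guo--Xiao \cite{GX}, Wang--Xiao \cite{WX} and Wang--Xiong--Zhang \cite{WXZ}.

For the classical Landau--Coulomb equation, the compressible Euler limit was obtained by Duan--Yang--Yu \cite{DYY} and Lei--Liu--Xiao--Zhao \cite{LLXZ}, for flows close to a constant state and data close to the local Maxwellian. For very hard potentials, Bedrossian et al.\ \cite{BCG} used imploding Euler flows to construct singular solutions. The closest results to Theorems \ref{thm1} and \ref{thm2} are those of Ouyang--Wu--Xiao \cite{OWX1,OWX2}. We borrow from them the factor $\e^{|\beta|}$ in $\EE$ and the splitting of the transport term at an $\e$-dependent momentum.

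The linearized relativistic operator was studied by Lemou \cite{Lemou} and Strain--Guo \cite{SG}. For large data, Strain--Taskovi\'c \cite{ST} proved an entropy dissipation estimate in the spirit of Desvillettes \cite{Desvillettes}, the propagation of moments, and the existence of weak solutions of \eqref{hom}. Strain--Wang \cite{SW} proved uniqueness under a weighted $L^\infty$ bound. Henderson--Snelson--Tarfulea--Taskovi\'c \cite{HSTT} proved smoothness for the inhomogeneous equation under assumptions that include an $L^\infty$ bound.

In the nonrelativistic case, Guillen--Silvestre \cite{GS} excluded blow-up for the homogeneous equation by showing that the Fisher information decreases. We use their lifting to two particles and their inequality on the sphere. To our knowledge, global smoothness for \eqref{hom} and the Euler limit of \eqref{main} have not been proved before for large data.

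\subsection{Difficulties and Upshots}

The first difficulty is that \eqref{hom} must be solved for all time, since $\tau=t/\e$ is unbounded. The relativistic kernel is not a function of $p-q$, and the Euclidean symmetries used in \cite{GS} are lost. We describe a pair of momenta by its hyperbolic midpoint, half-distance and direction. The lifted operator is then a multiple of the Laplacian in the direction variable. Curvature and the non-invariant factor $\kappa$ produce errors in the Fisher information identity, but these are no more singular than $|p-q|^{-1}$. We obtain
\[
\frac{\mathrm d}{\mathrm d\tau}\mathcal I(f)\ls|f|_4\,\mathcal I(f),\qquad \mathcal I(f):=\int\frac{|\nabla f|^2+(p\cdot\nabla f)^2}{f}\ud p .
\]
Entropy dissipation makes $|f|_4$ locally integrable in time, so monotonicity is not needed.

The second difficulty is the growth $|\T\log\M|\ls p^0$. Polynomial weights avoid it, but $L_\M$ is not symmetric for them, and the resulting error is multiplied by $1/\e$. We use the fact that $(L_\M(W\psi),\psi)$ is \emph{linear in $W$}. The Maxwellian part of $W$ contributes the usual coercive form. The polynomial part is dissipative up to $C\int\M\psi^2\le C\mu E$, and $\int_0^{t_0}\mu\ud t\ls\e$. This plays the role of Caflisch's decomposition of the remainder \cite{Caflisch}, and of the enlargement of the function space in \cite{GMM,CM}. It requires no global Maxwellian and no macroscopic dissipation estimate.

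\subsection{Organization of This Paper}

Section \ref{s2} contains the estimates for the collision operator. Theorem \ref{thm3} is proved in Section \ref{s3}. Section \ref{s4} gives the weighted energy estimates, and Section \ref{s5} proves the other main results. The coefficients of \eqref{expan} are constructed in the Appendix, which uses only Sections \ref{s2} and \ref{s3}.

\section{Preliminaries}\label{s2}

\subsection{Geometry of the Collision Kernel}

Identify $p$ with the point $\mathbf p=(p^0,p)$ of the mass shell $\HH$. With the metric induced by the Minkowski metric $\eta=\operatorname{diag}(-1,1,1,1)$, this is hyperbolic space. Its volume element is $\mathrm{dvol}=\mathrm dp/p^0$, and $|\nabla_\HH\varphi|^2=|\nabla\varphi|^2+(p\cdot\nabla\varphi)^2$. A unit tangent vector $(e^0,e)$ at $\mathbf p$ has $e^0=\hp\cdot e$, hence
\begin{equation}\label{unit}
|e^0|\le|e|\le p^0 .
\end{equation}
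Let $2r$ be the distance from $\mathbf p$ to $\mathbf q$, so that $\rho=\cosh2r$. Put $\sh=\sinh r$ and $\ch=\cosh r$. By \eqref{unit}, $|\nabla_\HH\log p^0|\le1$. This and a direct computation give
\begin{equation}\label{rho}
e^{-2r}\le\frac{p^0}{q^0}\le e^{2r}\le2\rho,\qquad
\rho-1=\frac{|p-q|^2+|(p-q)\times q|^2}{p^0q^0+p\cdot q+1}\ge\frac{|p-q|^2}{2p^0q^0}.
\end{equation}
Distinguishing $\rho\le2$ from $\rho\ge2$, we get
\begin{equation}\label{coth}
\coth2r\ls1+q^0|p-q|^{-1}.
\end{equation}

For $p\ne q$ write
\[
\mathbf p=\ch z+\sh\omega,\qquad\mathbf q=\ch z-\sh\omega ,
\]
where $z\in\HH$ is the midpoint and $\omega$ lies in the unit sphere $\mathbb S_z$ of $T_z\HH$. By Lorentz invariance there is a function $j(r)>0$ such that
\begin{equation}\label{measure}
\kappa\ud p\ud q=j(r)\ud r\,\mathrm{dvol}(z)\ud\omega .
\end{equation}
Let $\mathbf e_a=(e_a^0,e_a)$, $a=1,2$, be an orthonormal basis of the tangent plane of $\mathbb S_z$ at $\omega$. This plane is the Minkowski orthogonal complement of $\mathbf p$ and $\mathbf q$. Therefore
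\[
\Pi:=\sum_a\mathbf e_a\otimes\mathbf e_a=\eta+\frac{\rho(\mathbf p\otimes\mathbf q+\mathbf q\otimes\mathbf p)-\mathbf p\otimes\mathbf p-\mathbf q\otimes\mathbf q}{\rho^2-1}.
\]
The spatial block of $\Pi$ is $S/(\rho^2-1)$. Since $\kappa\rho=1-\hp\cdot\hq\le2$, we obtain
\begin{equation}\label{frame}
\Phi=\sigma\sum_ae_a\otimes e_a,\qquad\sigma:=\frac{\kappa\rho^2}{\sqrt{\rho^2-1}}\le2\coth2r .
\end{equation}
The formula for $\Pi$ also gives $\Pi^{00}\le2p^0q^0/(\rho+1)$. Together with \eqref{unit}, this shows
\begin{equation}\label{Pi00}
\sigma\Pi^{00}\le2\coth2r,\qquad\Pi^{00}\le\min(p^0,q^0)^2 .
\end{equation}
Set $\nabla_\pm=\nabla_p\pm\nabla_q$ and $QF=\nabla_-\cdot(\Phi\nabla_-F)$.

\begin{lemma}\label{ker}
For $p\ne q$ the following hold.
\begin{enumerate}
\item[(i)] $Q=\kappa\alpha\Delta_\omega$, where $\alpha(r)=\dfrac{\sigma}{\kappa\sh^2}=\dfrac{\cosh^22r}{\sinh2r\,\sinh^2r}$. Moreover $\alpha\ge2$ and $\sh|\alpha'|\le3\alpha$.
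\item[(ii)] $v\cdot\Phi v\ge\frac12|(\hp-\hq)\times v|^2$ for all $v\in\R^3$.
\item[(iii)] $\nabla_q\cdot\Phi=2\kappa\Lambda(\rho p-q)$, and
\[
|\Phi|\ls(q^0)^2+q^0|p-q|^{-1},\qquad|\nabla_p\cdot\Phi|+|\nabla_q\cdot\Phi|\ls1+q^0|p-q|^{-2}.
\]
\item[(iv)] For all $\beta,\gamma$ there is $K$ such that $|\nabla_+^\beta\p_{p,q}^\gamma\Phi|\ls(q^0)^K(1+|p-q|^{-1-|\gamma|})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Moving $\omega$ in the direction $\mathbf e_a$ moves $(p,q)$ by $\sh(e_a,-e_a)$. So $\nabla_-F\cdot\Phi\nabla_-G=\kappa\alpha\nabla_\omega F\cdot\nabla_\omega G$, and \eqref{measure} gives the formula for $Q$. Next,
\[
\alpha=\frac{2\rho^2}{(\rho-1)\sqrt{\rho^2-1}}\ge2,\qquad
-\frac{\sh\alpha'}\alpha=\sh(2\coth2r+2\coth r-4\tanh2r)=\frac{2\ch^2+1}{\ch(2\ch^2-1)}\in(0,3].
\]

(ii) Since $e_a^0=\hp\cdot e_a=\hq\cdot e_a$, the vectors $e_a$ are orthogonal to $\hp-\hq$. Their Gram matrix is $(\delta_{ab}+e_a^0e_b^0)\ge I$. Hence $\sum e_a\otimes e_a$ dominates the orthogonal projection onto $(\hp-\hq)^\perp$. Finally $\sigma\ge1-\hp\cdot\hq\ge\frac12|\hp-\hq|^2$.

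(iii) The matrix $S$ annihilates $\nabla_q\rho=p^0(\hq-\hp)$, so $\nabla_q\cdot\Phi=\kappa\Lambda\big(\nabla_q\cdot S-Sq/(q^0)^2\big)$. The identity, which is known from \cite{SG}, follows from
\[
\nabla_q\cdot S=\Big(3\rho-\frac{p^0}{q^0}\Big)p+\Big(\frac{\rho p^0}{q^0}-3\Big)q,\qquad
\frac{Sq}{(q^0)^2}=\Big(\rho-\frac{p^0}{q^0}\Big)p+\Big(\frac{\rho p^0}{q^0}-1\Big)q .
\]
The vector $\rho\mathbf p-\mathbf q$ is tangent at $\mathbf p$ and has length $\sqrt{\rho^2-1}$. Thus \eqref{unit} gives
\[
|\nabla_q\cdot\Phi|\le\frac{2\rho^2}{q^0(\rho^2-1)},\qquad|\nabla_p\cdot\Phi|\le\frac{2\rho^2}{p^0(\rho^2-1)},\qquad|\Phi|\ls\sigma(q^0)^2 .
\]
Now apply \eqref{rho}, noting that $p^0\approx q^0$ when $\rho\le2$.

(iv) For $\rho\ge2$, $\Phi$ is a polynomial in $q$, $p/\rho$ and $\hp\cdot\hq$ whose coefficients are smooth functions of $1/\rho\in[0,\frac12]$. We have $p^0\le2\rho q^0$, and every derivative of $\rho$ is $O(p^0q^0)=O(\rho(q^0)^2)$. So all derivatives of $\Phi$ are bounded by powers of $q^0$. For $\rho\le2$ put $y=p-q$. By \eqref{kernel} and \eqref{rho}, $\Phi=(y\cdot Gy)^{-3/2}\sum\Phi_{ij}y_iy_j$. Here $G\ge\kappa I/2$, and the matrices $G,\Phi_{ij}$ are smooth, with derivatives bounded by powers of $q^0$. It remains to observe that $\nabla_+y=0$.
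\end{proof}

\subsection{Bilinear Estimates and Ellipticity}

\begin{lemma}\label{bil}
Let $w>0$ satisfy $|\nabla\log w|\le C_w$. Then
\begin{gather}
|A[h]|_{L^\infty}\ls|h|_4,\qquad|\nabla\cdot A[h]|_{L^\infty}+|B[h]|_{L^\infty}\ls|h|_{1,4},\label{Abound}\\
|wJ[g,h]|_0\ls|h|_4\big(|w\nabla g|_0+|wg|_0\big).\label{Jbound}
\end{gather}
If $A[h]\ge\lambda I$ with $\lambda>0$, then
\begin{equation}\label{garding}
(\C[g,h],w^2g)\le-\tfrac\lambda2|w\nabla g|_0^2+C(\lambda,C_w,|h|_4)\,|wg|_0^2 .
\end{equation}
For each $l\ge1$ and all sufficiently large $k$, the derivatives of $A[h]$ and $B[h]$ of order less than $l$ are bounded by $C|h|_{l,k}$, and
\begin{equation}\label{comm}
\big|\p_p^\beta J[g,h]-J[\p_p^\beta g,h]\big|_k\ls|g|_{l,k}|h|_{l,k},\qquad|\beta|\le l .
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{ker}(iii), H\"older's inequality and $H^1\subset L^6$ give \eqref{Abound}. The Hardy--Littlewood--Sobolev inequality gives $|B[h]|_{L^\infty+L^6}\ls|h|_4$. Hence
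\[
|wB[h]g|_0\ls|h|_4|wg|_{L^2\cap L^3}\ls|h|_4|wg|_0^{1/2}\big(|w\nabla g|_0+|wg|_0\big)^{1/2}.
\]
This proves \eqref{Jbound}. Integration by parts and Young's inequality then give \eqref{garding}. For the last assertions, write $B[h]=A[\nabla h]$ and iterate the identity $\nabla_p\int\Phi h\ud q=\int(h\nabla_+\Phi+\Phi\nabla h)\ud q$. By Lemma \ref{ker}(iv), the first bound in \eqref{Abound} and the bound \eqref{Jbound} hold for the kernels $\nabla_+^\gamma\Phi$, with $4$ replaced by a larger index.
\end{proof}

Let $a(y)=|y|^2I-y\otimes y$ and $A_0[h](p)=\frac12\int a(\hp-\hq)h(q)\ud q$. For $h\ge0$ and a vector field $v\in L^2(h\ud p)$, define
\begin{equation}\label{Qform}
\begin{aligned}
\QQ_h(v)&:=\frac14\iint h(p)h(q)\,\big|(\hp-\hq)\times(v(p)-v(q))\big|^2\ud p\ud q\\
&=\int h\,v\cdot A_0[h]v\ud p-\frac12\iint(hv)(p)\cdot a(\hp-\hq)(hv)(q)\ud p\ud q .
\end{aligned}
\end{equation}
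The last integral is a quadratic form of finite rank in $hv$.

\begin{lemma}\label{ell}
Let $h\ge0$, $\int h\ge1/K$ and $\int(p^0+\log_+h)h\le K$. Then $A[h]\ge A_0[h]\ge\lambda I$ with $\lambda=\lambda(K)>0$. If $\QQ_h(v)=0$, then $hv=h\tilde v$ a.e.\ for a smooth field $\tilde v$. If in addition $h>0$ a.e., then $\tilde v=\nabla(\theta\cdot\chi)$ for some $\theta\in\R^5$.
\end{lemma}

\begin{proof}
Half of the mass lies in a ball depending only on $K$. For a unit vector $e$, the part of this ball where $|(\hp-\hq)\times e|\le\delta$ has measure at most $C(K)\delta^2$, uniformly in $p$ and $e$. By uniform integrability it carries at most a quarter of the mass when $\delta=\delta(K)$ is small. This and Lemma \ref{ker}(ii) prove the first claim (compare \cite{ST}).

If $\QQ_h(v)=0$, then $h(p)h(q)a(\hp-\hq)(v(p)-v(q))=0$ a.e. Integration in $q$ gives $hv=h\tilde v$ with the smooth field $\tilde v=\frac12A_0[h]^{-1}\int a(\hp-\hq)(hv)(q)\ud q$. If $h>0$ a.e., then $\tilde v(p)-\tilde v(q)=b(p,q)(\hp-\hq)$ for all $p\ne q$, with a scalar $b$. Summing around a nondegenerate triangle in the variable $\hp$ shows that $b$ has the same value on its three sides. Hence $b$ is constant, and so is $\tilde v-b\hp$.
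\end{proof}

\begin{lemma}\label{match}
The map $\theta\mapsto\br{\M_\theta}$ is a diffeomorphism of $\Theta$ onto an open set which contains $\br f$ for every nonnegative, nonzero $f\in H^0_4$. If $f\ge0$, $\int f\ge1/K$ and $|f|_4\le K$, then the parameter of $\M[f]$ lies in a compact subset of $\Theta$ depending only on $K$.
\end{lemma}

\begin{proof}
The map is the gradient of $\int\M_\theta$, whose Hessian is positive definite on the convex set $\Theta$. So it is a diffeomorphism onto its image. The function $\int e^{\theta\cdot\chi}\ud p-\theta\cdot\br f$ is convex and lower semicontinuous on $\R^5$, and it is finite exactly on $\Theta$. It tends to $+\infty$ along each ray with direction $\theta'\neq0$. Indeed, either $\theta'\cdot\chi>0$ somewhere and the integral grows at least exponentially, or $\theta'\cdot\chi<0$ a.e.\ and $\theta'\cdot\br f<0$. Hence it has a minimum in $\Theta$, where $\br{\M_\theta}=\br f$. The functions in the last assertion form a weakly compact subset of $H^0_4$, on which $\br\cdot$ is weakly continuous.
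\end{proof}

\subsection{Coercivity with a Mixed Weight}

In this subsection $\M=\M_\theta$, and constants are uniform for $\theta$ in a compact subset of $\Theta$. We fix a real $k\ge5$ and treat $\mu\in(0,2]$ in \eqref{weight}--\eqref{ED} as a free parameter. The first lemma is the spectral gap of \cite{Lemou,SG}. We give a proof that covers all $u$ and $T_0$.

\begin{lemma}\label{gap}
For $\psi\in H^1_{-k}$ we have $(L_\M(\M\psi),\psi)\le-c\int\M(|\nabla\psi^\perp|^2+|\psi^\perp|^2)$.
\end{lemma}

\begin{proof}
Put $v=\nabla\psi$. Since $\Phi\nabla_-(\M(p)\M(q))=0$, Lemma \ref{ker}(ii) gives
\[
-(L_\M(\M\psi),\psi)=\frac12\iint\M(p)\M(q)\,(v(p)-v(q))\cdot\Phi\,(v(p)-v(q))\ge\QQ_\M(\nabla\psi^\perp).
\]
If the claim fails, there are $\M_n=\M_{\theta^{(n)}}$ with $\theta^{(n)}\to\theta$, and $\psi_n\perp\chi$ in $L^2(\M_n)$, such that
\[
\int\M_n(|\nabla\psi_n|^2+\psi_n^2)=1,\qquad\QQ_{\M_n}(\nabla\psi_n)\to0 .
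\]
Along a subsequence, $\psi_n\to\psi$ in $L^2_{\rm loc}$ and $\M_n^{1/2}(\psi_n,\nabla\psi_n)\rightharpoonup\M^{1/2}(\psi,\nabla\psi)$ in $L^2$. In the second line of \eqref{Qform}, the first term is lower semicontinuous and the finite rank term converges. So $\QQ_\M(\nabla\psi)=0$. Lemma \ref{ell} and orthogonality give $\psi=0$. The finite rank term therefore tends to zero, and so does $\int\M_n|\nabla\psi_n|^2$.

Since $u^0>|u|$, we have $\nabla\cdot(\hp\M_n)\le-c\M_n+C\mathbf 1_{|p|\le C}$. Multiplying by $\psi_n^2$ and integrating by parts, we find
\[
\int\M_n\psi_n^2\ls\int\M_n|\nabla\psi_n|^2+\int_{|p|\le C}\psi_n^2\to0 .
\]
This contradicts the normalization.
\end{proof}

\begin{lemma}\label{poly}
For $\psi\in H^1_{-k}$ we have $(L_\M(m\psi),\psi)\le-c\int m(|\nabla\psi|^2+\psi^2/p^0)+C\int\M\psi^2$.
\end{lemma}

\begin{proof}
For $\rho\ge2$, the bound $1/\rho\le2q^0/p^0$ gives $\kappa\Lambda(\rho p-q)=\hp/q^0+O(1/p^0)$. For $\rho\le2$ we have $q^0\ge p^0/4$, so this region contributes $O(1/p^0)$ to the integrals against $\M(q)$. By Lemma \ref{ker}(iii),
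\[
B[\M]=-2b\hp+O(1/p^0),\qquad b:=\int\frac{\M(q)}{q^0}\ud q>0 .
\]
Also $|\nabla m|\ls m/p^0$ and $\nabla\cdot(m\hp)=m\big((2-2k)/p^0+O((p^0)^{-3})\big)$. Thus
\begin{align*}
(\C[m\psi,\M],\psi)&=-\int m\nabla\psi\cdot A[\M]\nabla\psi+b\int\nabla\cdot(m\hp)\psi^2+O\Big(\int\frac{m|\psi||\nabla\psi|}{p^0}\Big)\\
&\le-c\int m\Big(|\nabla\psi|^2+\frac{\psi^2}{p^0}\Big)+C\int\frac{m\psi^2}{(p^0)^2}.
\end{align*}
By \eqref{Jbound}, $|(\C[\M,m\psi],\psi)|\ls|m\psi|_4(\int m|\nabla\psi|^2)^{1/2}$. Since $k\ge5$, we have $|m\psi|_4^2\le\int m\psi^2/(p^0)^2$. Finally, $m/(p^0)^2\le\delta m/p^0+C_\delta\M$ for every $\delta>0$.
\end{proof}

\begin{lemma}\label{mixed}
Let $g=W\psi\in H^1_k$. With constants independent of $\mu$,
\begin{gather}
(L_\M g,\psi)\le-cD(g)+C\int\M\psi^2\le-cD(g)+C\mu E(g),\label{m1}\\
\mu|g|_k^2\ls E(g)\le|g|_k^2,\qquad (D+E)(g)\approx\int W(|\nabla\psi|^2+\psi^2)\approx\int\frac{|\nabla g|^2+g^2}W,\label{m2}\\
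E(J[g,h])\ls|h|_4^2\,(D+E)(g).\label{m3}
\end{gather}
If $J\in H^0_k$ is a vector field with $\br{\nabla\cdot J}=0$, then
\begin{equation}\label{m4}
|(\nabla\cdot J,\psi)|^2\ls E(J)\,\big(D(g)+\mu E(g)\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $L_\M g=\mu^{-1}L_\M(\M\psi)+L_\M(m\psi)$, the estimate \eqref{m1} follows by adding Lemmas \ref{gap} and \ref{poly}. The squares of the coefficients of $\PP\psi$ are bounded by $C\int\M\psi^2\le C\mu E(g)$. Moreover $m\le W\ls m/\mu$ and $|\nabla\log W|\ls1$. These facts give \eqref{m2}, and \eqref{Jbound} with $w=W^{-1/2}$ gives \eqref{m3}. They also give $\int W|\nabla\psi^\perp|^2\ls D(g)+\mu E(g)$. This proves \eqref{m4}, because $(\nabla\cdot J,\psi)=-\int J\cdot\nabla\psi^\perp$.
\end{proof}

Put $|g|_{k,*}^2:=|\nabla g|_k^2+|g|_{k-1/2}^2$.

\begin{lemma}\label{zero}
There is a constant $\mu_k>0$ such that, with $W_k=m+\M/\mu_k$, every $g\in H^1_k$ with $\br g=0$ satisfies
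\begin{equation}\label{z1}
(L_\M g,g/W_k)\le-c|g|_{k,*}^2,\qquad|(\nabla\cdot J+Z,g/W_k)|\ls\big(|J|_k+|Z|_{-1,k+1}\big)|g|_{k,*}.
\end{equation}
For $Z\in H^{-1}_\infty$ with $\br Z=0$ there is a unique $g=L_\M^{-1}Z\in H^1_\infty$ with $\br g=0$ and $L_\M g=Z$. It satisfies $|g|_{k,*}\ls|Z|_{-1,k+1}$ and depends smoothly on $(\theta,Z)$.
\end{lemma}

\begin{proof}
If $\br{W\psi}=0$, then $\int\M\psi\chi=-\mu\int m\psi\chi$. Hence $\int\M|\PP\psi|^2\ls\mu^2\int m\psi^2/p^0$, and so $\int\M\psi^2\ls\mu D(g)$. For small $\mu=\mu_k$ the error in \eqref{m1} is absorbed. For this fixed $\mu$ we have $W_k\approx m$ and $|\nabla W_k|\ls m/p^0$. Therefore $D(g)\approx|g|_{k,*}^2$, and \eqref{z1} follows.

Let $\delta>0$. By \eqref{z1} and the Lax--Milgram theorem, there is $g_\delta\in H^1_k$ with $\br{g_\delta}=0$ such that $L_\M g_\delta-\delta g_\delta-Z$ annihilates $h/W_k$ for all $h\in H^1_k$ with $\br h=0$. This distribution also annihilates $\chi$. These test functions together span $H^1_{-k}$, so it is zero. Since $|g_\delta|_{k,*}\ls|Z|_{-1,k+1}$, a weak limit as $\delta\to0$ solves $L_\M g=Z$. Solutions in $H^1_5$ with zero moments are unique by \eqref{z1}, so the limit is the same for all $k\ge6$. Smoothness follows from $L_\M^{-1}-L_{\M'}^{-1}=L_\M^{-1}L_{\M'-\M}L_{\M'}^{-1}$.
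\end{proof}

We write $E_k(g)=\int g^2/W_k\approx|g|_k^2$. The dissipation in \eqref{z1} is weaker than $E_k$, but it still yields decay.

\begin{lemma}\label{decay}
Let $g\in C([0,\infty);H^0_\infty)$. Suppose that for every $k\ge5$
\[
\frac{\mathrm d}{\mathrm d\tau}E_k(g)+c_k|g|_{k,*}^2\le b_kE_k(g)+z_k,
\]
where $b_k,z_k\ge0$, $b_k\in L^1(0,\infty)$ and $(1+\tau)^jz_k\in L^1(0,\infty)$ for all $j$. Then $g\in\YY$. The square of each seminorm of $g$ is at most a finite sum of terms $C|g(0)|_k^2$ and $C\int(1+\tau)^jz_k$, with $C$ controlled by the $c_k$ and $\|b_k\|_{L^1}$.
\end{lemma}

\begin{proof}
We bound $\sup(1+\tau)^jE_k(g)+\int(1+\tau)^j|g|_{k,*}^2$ for all $k$ by induction on $j$. The case $j=0$ is Gronwall's inequality. Multiplication by $(1+\tau)^j$ adds the source $j(1+\tau)^{j-1}E_k(g)$, whose integral is bounded by the case $(j-1,k+\frac12)$.
\end{proof}

\section{The Spatially Homogeneous Equation}\label{s3}

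\subsection{Fisher Information Estimate}

Recall that $\mathcal I(f)=\int|\nabla_\HH f|^2/f\ud p$. The integrand is set to zero where $f=0$. For $f\ge0$, Taylor's formula gives $|\nabla f(p)|^2\ls f(p)\sup_{|q-p|\le1}(f+|\nabla^2f|)(q)$. So the integrand decays rapidly, uniformly on bounded sets of nonnegative Schwartz functions.

We use the following inequality of Guillen--Silvestre \cite{GS}; see also \cite{Ji}. If $F=e^\varphi$ is smooth on the unit sphere $\mathbb S^2$ and $F(-\omega)=F(\omega)$, then
\begin{equation}\label{GS}
\int_{\mathbb S^2}F\,\Gamma_2\ud\omega\ge\frac{19}4\int_{\mathbb S^2}F|\nabla_\omega\varphi|^2\ud\omega,\qquad\Gamma_2:=|\nabla_\omega^2\varphi|^2+|\nabla_\omega\varphi|^2 .
\end{equation}
Here $|\nabla^2_\omega\varphi|$ is the Hilbert--Schmidt norm of the covariant Hessian.

\begin{proposition}\label{fisher}
Let $f\in C^1([0,\tau_0];\mathcal S)$ be a nonnegative solution of \eqref{hom}. With an absolute constant $C$,
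\[
\mathcal I(f(\tau))\le\mathcal I(f(0))\exp\Big(C\int_0^\tau|f|_4\ud\tau'\Big).
\]
\end{proposition}

\begin{proof}
Let $g_*=(p^0)^{-K}$ with a large fixed $K$. We first consider a smooth function $f\approx g_*$ all of whose derivatives are $O(g_*)$, and prove
\begin{equation}\label{variation}
\mathcal I'(f)\,\C[f,f]\le C|f|_4\,\mathcal I(f).
\end{equation}
Here $\mathcal I'(f)h=\int(2\nabla_\HH\log f\cdot\nabla_\HH h-|\nabla_\HH\log f|^2h)\ud p$.

\paragraph{Lifting:}
Put $F=f(p)f(q)=e^\varphi$. Then $|\nabla_-F|\ls\min(1,|p-q|)F$. By Lemma \ref{ker}(iv), the derivatives of $\Phi\nabla_-F$ of order $l\le2$ are $O\big((q^0)^{K'}(1+|p-q|^{-l})F\big)$, with $K'$ independent of $K$. These singularities are integrable across the diagonal, which has codimension three. Hence $\C[f,f]=\int QF\ud q$, and this identity may be differentiated once. Define
\[
\g(\varphi,\psi):=2\big(\nabla_{\HH,p}\varphi\cdot\nabla_{\HH,p}\psi+\nabla_{\HH,q}\varphi\cdot\nabla_{\HH,q}\psi\big),\qquad\ell:=\log\kappa .
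\]
By symmetry in $p$ and $q$, Lemma \ref{ker}(i) and \eqref{measure},
\begin{equation}\label{lift}
\begin{aligned}
\mathcal I'(f)\,\C[f,f]&=\frac14\iint\big(2\g(\varphi,QF)-\g(\varphi,\varphi)QF\big)\ud p\ud q\\
&=\frac14\iint\alpha\,(I_1+I_2+I_3)\,j(r)\ud r\,\mathrm{dvol}(z).
\end{aligned}
\end{equation}
The first integral converges absolutely, and the $I_i$ are the following integrals over $\mathbb S_z$:
\begin{gather*}
I_1=\int\big(2\g(\varphi,\Delta_\omega F)-\g(\varphi,\varphi)\Delta_\omega F\big)\ud\omega,\\
I_2=\frac{2\alpha'}\alpha\int\g(\varphi,r)\Delta_\omega F\ud\omega,\qquad I_3=2\int\g(\varphi,\ell)\Delta_\omega F\ud\omega .
\end{gather*}
We estimate them for fixed $r>0$ and $z$.

\paragraph{The Metric in Collision Coordinates:}
Let $\xi=\nabla_z\varphi\in T_z\HH$ be the gradient in $z$ when $\omega$ is moved by parallel transport. Thus the variation $\delta z=v$ is accompanied by $\delta\omega=(v\cdot\omega)z$. We regard $\xi$ as a function on $\mathbb S_z$ with values in the fixed Euclidean space $T_z\HH$. Parallel transport is an isometry between the spheres, so $\nabla_z$ commutes with $\Delta_\omega$. So does $\p_r$.

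The vectors $\mathbf e_1,\mathbf e_2,\sh z+\ch\omega$ form an orthonormal frame at $\mathbf p$, and $\mathbf e_1,\mathbf e_2,\sh z-\ch\omega$ form one at $\mathbf q$. Let $x_i$ and $y_i$ be the derivatives of $\varphi$ along these two frames. Then
\[
\p_r\varphi=x_3+y_3,\quad\xi\cdot\omega=x_3-y_3,\quad\xi\cdot\mathbf e_a=\ch(x_a+y_a),\quad\p_a\varphi=\sh(x_a-y_a),
\]
where $\p_a=\mathbf e_a\cdot\nabla_\omega$. It follows that
\begin{equation}\label{metric}
\g(\varphi,\varphi)=(\p_r\varphi)^2+\xi\cdot\K\xi+\sh^{-2}|\nabla_\omega\varphi|^2,\qquad\K:=\ch^{-2}(I+\sh^2\omega\otimes\omega).
\end{equation}
Set
\[
H^2:=|\nabla_\omega\p_r\varphi|^2+\sum_a\p_a\xi\cdot\K\,\p_a\xi+\sh^{-2}\Gamma_2 .
\]

\paragraph{Estimate of $I_1$:}
We have $\nabla_z\Delta_\omega F=\Delta_\omega(F\xi)$ and
\[
\xi_i\Delta_\omega(F\xi_j)+\xi_j\Delta_\omega(F\xi_i)-\xi_i\xi_j\Delta_\omega F=\Delta_\omega(F\xi_i\xi_j)-2F\nabla_\omega\xi_i\cdot\nabla_\omega\xi_j .
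\]
Contract this identity with $\K$ and integrate over $\mathbb S_z$. The first term of \eqref{metric} is treated in the same way, with $\p_r\varphi$ and $1$ in place of $\xi$ and $\K$. By Bochner's formula, the third term contributes $-2\sh^{-2}\int F\Gamma_2$. Since $\Delta_\omega\K=\sh^2\ch^{-2}(2I-6\,\omega\otimes\omega)\le2\sh^2\K$, we obtain
\begin{equation}\label{I1}
I_1=-2\int FH^2+\int F\,\xi\cdot(\Delta_\omega\K)\xi\le-2\int FH^2+2\sh^2\int F\g(\varphi,\varphi).
\end{equation}

\paragraph{Estimate of $I_2$:}
The map $\omega\mapsto-\omega$ exchanges $p$ and $q$, so $F$ is even. By Lemma \ref{ker}(i) and \eqref{GS},
\begin{equation}\label{I2}
I_2=-\frac{2\alpha'}\alpha\int F\,\nabla_\omega\p_r\varphi\cdot\nabla_\omega\varphi\le\int F\Big(\frac32|\nabla_\omega\p_r\varphi|^2+\frac6{\sh^2}|\nabla_\omega\varphi|^2\Big)\le\frac32\int FH^2 .
\end{equation}

\paragraph{Estimate of $I_3$:}
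We claim that
\begin{equation}\label{ellbounds}
\g(\ell,\ell)\le4,\quad|\nabla_\omega\ell|\le\frac{2\sh^2}\ch,\quad|\nabla_\omega^2\ell|\ls\sh^2,\quad|\nabla_\omega\p_r\ell|\le4\sh,\quad\p_a(\K\nabla_z\ell)=(\p_a\ell)\,\K\nabla_z\ell .
\end{equation}
The first bound follows from $|\nabla_\HH\log p^0|\le1$. On $\mathbb S_z$ we have $\p_ap^0=\sh e_a^0$ and $\nabla_\omega^2p^0=-\frac12(p^0-q^0)I$. The derivatives of $q^0$ have the opposite sign. Hence
\[
\p_a\ell=\sh e_a^0\Big(\frac1{q^0}-\frac1{p^0}\Big),\qquad
(\nabla_\omega^2\ell)_{ab}=-\frac{(p^0-q^0)^2}{2p^0q^0}\delta_{ab}+\sh^2e_a^0e_b^0\Big(\frac1{(p^0)^2}+\frac1{(q^0)^2}\Big).
\]
By \eqref{rho} and \eqref{Pi00}, $|\nabla_\omega\ell|\le\sh(1-e^{-2r})\le2\sh^2/\ch$. Also $(p^0-q^0)^2/(2p^0q^0)\le\cosh2r-1=2\sh^2$. This gives the second and third bounds.

Next, $\kappa^{-1}=\ch^2(z^0)^2-\sh^2(\omega^0)^2$. Differentiating in $r$ and eliminating $\omega^0$, we get
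\[
\p_r\ell=-\frac{2\ch}\sh\big(1-\kappa(z^0)^2\big),\qquad\nabla_\omega\p_r\ell=\frac{2\ch}\sh\,\kappa(z^0)^2\,\nabla_\omega\ell .
\]
Since $\kappa(z^0)^2=(p^0+q^0)^2/(4\ch^2p^0q^0)\le1$, the fourth bound follows. Finally, let $\zeta\in T_z\HH$ be defined by $\zeta\cdot v=v^0$ for all $v\in T_z\HH$. Then $\nabla_z\kappa^{-1}=2z^0\big(\ch^2\zeta-\sh^2(\zeta\cdot\omega)\omega\big)=2z^0\K^{-1}\zeta$. So $\K\nabla_z\ell=-2\kappa z^0\zeta$, and in this expression only $\kappa$ depends on $\omega$. This proves \eqref{ellbounds}.

Now differentiate $\g(\varphi,\ell)=\p_r\varphi\,\p_r\ell+\xi\cdot\K\nabla_z\ell+\sh^{-2}\nabla_\omega\varphi\cdot\nabla_\omega\ell$. By \eqref{ellbounds} and $|\nabla_\omega\varphi|\le\sh\,\g(\varphi,\varphi)^{1/2}$, we have $|\nabla_\omega\g(\varphi,\ell)|\ls H+\sh\,\g(\varphi,\varphi)^{1/2}$. Therefore
\begin{equation}\label{I3}
I_3=-2\int F\,\nabla_\omega\g(\varphi,\ell)\cdot\nabla_\omega\varphi\le\frac12\int FH^2+C\sh^2\int F\g(\varphi,\varphi).
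\end{equation}

\paragraph{Summary:}
The terms with $H^2$ in \eqref{I1}, \eqref{I2} and \eqref{I3} cancel. Since $\kappa\alpha\sh^2=\sigma$, we obtain from \eqref{lift}
\[
\mathcal I'(f)\,\C[f,f]\le C\iint\sigma F\g(\varphi,\varphi)\ud p\ud q\le C\,\mathcal I(f)\sup_p\int\sigma f(q)\ud q .
\]
By \eqref{frame} and \eqref{coth}, this proves \eqref{variation}.

\paragraph{Passage to Nonnegative Solutions:}
Let $f$ be as in the proposition. For $0<\delta\le1$, \eqref{variation} applies to $f_\delta=f+\delta g_*$. We have
\[
\p_\tau f_\delta=\C[f_\delta,f_\delta]-Z_\delta,\qquad Z_\delta:=\delta\big(\C[g_*,f_\delta]+\C[f,g_*]\big).
\]
Lemma \ref{bil} gives $|Z_\delta|+|\nabla Z_\delta|\le C_f\delta g_*$, with $C_f$ independent of $\delta$ and $\tau$. Using the Cauchy--Schwarz inequality and the subadditivity of $f\mapsto|\nabla_\HH f|^2/f$, we get
\[
|\mathcal I'(f_\delta)Z_\delta|\le C_f\int\delta g_*\big((p^0)^2+|\nabla_\HH\log f_\delta|^2\big)\le C_f\delta+C_f\int\frac{\delta g_*}{f_\delta}\,\frac{|\nabla_\HH f|^2}f .
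\]
By dominated convergence, the right side tends to zero in $L^1(0,\tau_0)$, and $\mathcal I(f_\delta)\to\mathcal I(f)$ at each time. Apply Gronwall's inequality to $\mathcal I(f_\delta)$ and let $\delta\to0$.
\end{proof}

\subsection{Local Solutions}

\begin{lemma}\label{local}
Let $0\le f^\ini\in H^0_\infty$, $\int f^\ini\ge1/K$ and $|f^\ini|_4\le K$. There is $\tau_1=\tau_1(K)>0$ such that \eqref{hom} has a unique solution in $C([0,\tau_1];H^0_4)\cap L^2(0,\tau_1;H^1_4)$. It is nonnegative, conserves $\br f$, and satisfies
\begin{equation}\label{loc1}
\sup_{[0,\tau_1]}|f|_k^2+\int_0^{\tau_1}|f|_{1,k}^2\ud\tau\le C(K,k)|f^\ini|_k^2,\qquad k\ge4 .
\end{equation}
Moreover $f\in C^1((0,\tau_1];\mathcal S)$. On $[\delta,\tau_1]$ each Schwartz seminorm of $f$ is bounded in terms of $\delta$, $K$ and one of the norms $|f^\ini|_k$.
\end{lemma}

\begin{proof}
Suppose first that $f^\ini\in\mathcal S$. Set $f_0=f^\ini$ and solve $\p_\tau f_{n+1}=\C[f_{n+1},f_n]$ with $f_{n+1}(0)=f^\ini$. Assume inductively that $f_n\in C([0,\tau_1];\mathcal S)$ is nonnegative, has the mass of $f^\ini$, and satisfies $|f_n|_4\le2K$. By Lemmas \ref{bil} and \ref{ell}, the equation for $f_{n+1}$ is uniformly parabolic, and its coefficients have bounded $p$-derivatives of all orders. So it preserves $\mathcal S$, nonnegativity and mass. By \eqref{garding}, $|f_{n+1}|_4\le2K$ if $\tau_1(K)$ is small, and \eqref{loc1} holds for $f_{n+1}$.

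Let $y_{l,n}=\sum_{|\beta|\le l}|\p_p^\beta f_n|_k^2$. For $l\ge1$ and $k$ large, \eqref{garding} and \eqref{comm} give
\begin{equation}\label{loc2}
y_{l,n+1}'+c\,y_{l+1,n+1}\le C(1+y_{l,n})\,y_{l,n+1}.
\end{equation}
A uniform bound for $\int y_{l,n}$ thus gives uniform bounds for $\sup y_{l,n}$ and $\int y_{l+1,n}$. Starting from \eqref{loc1}, we see that $(f_n)$ is bounded in $C([0,\tau_1];\mathcal S)$. The differences $g_n=f_{n+1}-f_n$ solve $\p_\tau g_n=\C[g_n,f_n]+\C[f_n,g_{n-1}]$, so
\begin{equation}\label{loc3}
\frac{\mathrm d}{\mathrm d\tau}|g_n|_k^2+c|g_n|_{1,k}^2\le C|g_n|_k^2+C|f_n|_{1,k}^2|g_{n-1}|_4^2 .
\end{equation}
Hence $\sup|g_n|_4^2\le C^{n+1}/n!$, and $f_n$ converges to a solution.

The limit satisfies \eqref{loc2} without the index $n$. If $\int_\delta^{\tau_1}y_l\le C$, then $y_l\le C/\delta$ at some time in $(\delta,2\delta)$. Gronwall's inequality from that time bounds $\sup y_l$ and $\int y_{l+1}$ on $[2\delta,\tau_1]$. Induction on $l$ proves the smoothing bounds. Finally, the estimate \eqref{loc3} also holds for the difference of two solutions. It gives uniqueness, and it allows us to reach general data by approximation with nonnegative Schwartz functions.
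\end{proof}

\subsection{Entropy and Moment Estimates}

Put $\mathfrak D(f)=\QQ_f(\nabla f/f)$ and $\mm_k=\int(p^0)^kf\ud p$. The bound for $\nabla\sqrt f$ in the next lemma, and the propagation of moments, are due to Strain--Taskovi\'c \cite{ST}. We need the time-averaged moment bound as well, so we give a full proof.

\begin{lemma}\label{apriori}
Let $f\in C^1([0,\tau_0);\mathcal S)$ be a nonnegative solution of \eqref{hom}. Then
\begin{gather}
\int_0^{\tau_0}\mathfrak D(f)\ud\tau\ls1,\qquad|f|_{L^3}\ls|\nabla\sqrt f|_0^2\ls1+\mathfrak D(f),\label{ent}\\
\mm_k(\tau)+\int_0^\tau\mm_{k-1}\ud\tau'\ls1+\tau,\qquad k\ge2 .\label{mom}
\end{gather}
The constants depend only on $k$, a positive lower bound for the mass, and finitely many norms $|f(0)|_{k'}$.
\end{lemma}

\begin{proof}
Multiply \eqref{hom} by $\log(f+\delta)$ and let $\delta\to0$. This is justified by dominated convergence, since $|J[f,f]\cdot\nabla f|/(f+\delta)\le C_f(|\nabla f|^2/f+|\nabla f|)$. Symmetrization and Lemma \ref{ker}(ii) give
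\[
\int f\log f\ud p\,\Big|_0^\tau+\int_0^\tau\mathfrak D(f)\ud\tau'\le0 .
\]
The negative part of $f\log f$ is at most $p^0f+Ce^{-p^0/2}$, and $\mm_0,\mm_1$ are conserved. So $\int\mathfrak D(f)\ud\tau$ and $\int f\log_+f$ are bounded. By Lemma \ref{ell}, $A_0[f]\ge\lambda I$ uniformly in time. In \eqref{Qform} with $hv=\nabla f$, two integrations by parts bound the last term by $C\mm_0^2$. Together with the Sobolev inequality this proves \eqref{ent}.

For $\Psi=(p^0)^k+(q^0)^k$ we have $\mm_k'=\frac12\iint f(p)f(q)\,Q\Psi\ud p\ud q$. There is no contribution from the diagonal, because $\nabla_-\Psi$ vanishes there. Since $\Delta_\omega p^0=q^0-p^0$ and $|\nabla_\omega p^0|^2=\sh^2\Pi^{00}$,
\[
Q\Psi=-k\kappa\alpha(p^0-q^0)\big((p^0)^{k-1}-(q^0)^{k-1}\big)+k(k-1)\sigma\Pi^{00}\big((p^0)^{k-2}+(q^0)^{k-2}\big).
\]
Using $\alpha\ge2$ and \eqref{Pi00}, we get
\[
\mm_k'\le-2k(\mm_{-1}\mm_{k-1}-\mm_0\mm_{k-2})+C\iint(p^0)^{k-2}\coth(2r)f(p)f(q)\ud p\ud q .
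\]
Here $\mm_{-1}\ge\mm_0^2/\mm_1$. By H\"older's inequality and \eqref{rho},
\[
\int\coth(2r)f(q)\ud q\ls\mm_0+|f|_{L^3}\Big(\int_{r\le1}r^{-3/2}q^0\,\mathrm{dvol}(q)\Big)^{2/3}\ls(p^0)^{2/3}\big(1+\mathfrak D(f)\big).
\]
Hence $\mm_k'+2c\,\mm_{k-1}\le C(1+\mathfrak D(f))\mm_{k-4/3}\le c\,\mm_{k-1}+C+C\mathfrak D(f)\mm_k$. Gronwall's inequality and \eqref{ent} give \eqref{mom}.
\end{proof}

\subsection{Global Existence and Relaxation}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\mathcal K$ be a set of data as in the last assertion of the theorem. All bounds below are uniform over $\mathcal K$. By Lemma \ref{local} and a shift in time, we may assume that $\mathcal K$ is bounded in $\mathcal S$.

\paragraph{Proof of Global Existence:}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{interp}
|f|_k^2\le|f|_{L^3}^{3/2}\,\mm_{4k}^{1/2}.
\end{equation}
By Lemma \ref{apriori}, $|f|_4\ls(1+\mathfrak D(f))^{3/4}(1+\tau)^{1/4}$ on the maximal interval of existence. So $\int_0^\tau|f|_4$ is bounded when $\tau$ is bounded. By Proposition \ref{fisher}, the same is true of $\mathcal I(f)$, hence of $|f|_{L^3}$, and hence of $|f|_4$ by \eqref{interp}. Lemma \ref{local} now extends the solution to all times. It also bounds $f$ in $L^\infty H^0_k\cap L^2H^1_k$ on bounded time intervals, for every $k$.

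\paragraph{Proof of Approach to Equilibrium:}
Fix $k\ge5$ and $\delta>0$. We claim that there is $\tau_*$ such that every solution with datum in $\mathcal K$ satisfies $|f(\tau)-\M[f^\ini]|_k\le\delta$ at some time $\tau\le\tau_*$.

Otherwise, for each $n$ some solution violates this inequality throughout $[0,n]$. By Lemma \ref{apriori}, $\int_0^n(n\mathfrak D(f)+\mm_{4k+1})\ud\tau\ls n$. So one of its values $h_n$ has $\mathfrak D(h_n)\ls1/n$ and a bounded moment of order $4k+1$. By \eqref{ent}, along a subsequence $\sqrt{h_n}\to\sqrt h$ weakly in $H^1$ and strongly in $L^2$. The moment bound and \eqref{interp}, applied to $|h_n-h|$, give $h_n\to h$ in $H^0_k$. Now
\[
\mathfrak D(h)=\iint\Big|(\hp-\hq)\times\big(\sqrt h(q)\,\nabla\sqrt h(p)-\sqrt h(p)\,\nabla\sqrt h(q)\big)\Big|^2\ud p\ud q ,
\]
and the corresponding vector fields for $h_n$ converge weakly in $L^2(\R^6)$. Thus $\mathfrak D(h)=0$.

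By Lemma \ref{ell}, $\nabla h=h\tilde v$ with $\tilde v$ smooth. So $h$ is smooth. Since its mass is positive, uniqueness for linear ordinary differential equations shows that it vanishes nowhere. The last assertion of Lemma \ref{ell} shows that $h$ is a Maxwellian. By Lemma \ref{match}, $\M[h_n]\to h$ in $H^0_k$. This contradicts $|h_n-\M[h_n]|_k>\delta$.

\paragraph{Proof of Decay:}
Let $\M=\M[f^\ini]$ and $g=f-\M$. Then $\br g=0$ and $\p_\tau g=L_\M g+\C[g,g]$. We have $|g|_4\le\min(|g|_k,|g|_{k,*})$ and $|g|_{1,k}\ls|g|_k+|g|_{k,*}$. So \eqref{Jbound} gives $|J[g,g]|_k\ls|g|_k|g|_{k,*}$, and \eqref{z1} yields
\[
\frac{\mathrm d}{\mathrm d\tau}E_k(g)+2c|g|_{k,*}^2\le C|g|_k|g|_{k,*}^2 .
\]
If $\delta$ is small, then from the first time at which $|g|_k\le\delta$, the energy $E_k(g)$ decreases and the right side is at most $c|g|_{k,*}^2$. On $[0,\tau_*]$ the right side is bounded in $L^1$. Hence Lemma \ref{decay} applies, with $b_k=0$ and $z_k$ supported in $[0,\tau_*]$.
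\end{proof}

\section{Weighted Energy Estimates}\label{s4}

We work under the hypotheses of Theorem \ref{thm2}, with $\e$ small. Write $F_a=F^{\e,N}=\M+V$ and
\[
v(t):=\sum_{|\beta|\le s}\sup_x|\p_x^\beta V(t,x)|_{1,k}^2 .
\]
By Proposition \ref{coeff},
\begin{equation}\label{app}
A[F_a]\ge\lambda I,\qquad\sup_x|V|_4\ls\mu,\qquad\frac1\e\int_0^{t_0}\Big(\mu+\frac v\mu\Big)\ud t\ls1 ,
\end{equation}
with $\lambda>0$ independent of $\e$. We equip $X^s_k$ with the equivalent norm
\[
\|R\|_X^2:=\sup_{0\le t\le t_0}\EE(R)+\frac1\e\int_0^{t_0}\DD(R)\ud t .
\]
Since $\mu\ge\e$, for each $j\ge0$ we have
\begin{equation}\label{split}
(p^0)^j\,\M/\mu\le(p^0)^{j+2}\M\ls m\qquad\text{when }p^0\ge\e^{-1/2}.
\end{equation}

\subsection{Linear Estimate}

\begin{proposition}\label{linear}
Let $R(0)\in H^s(\Omega;H^0_k)$, $Z\in L^2(0,t_0;H^s(\Omega;H^{-1}_k))$ and $J\in L^2(0,t_0;H^s(\Omega;H^0_k))$, with $\br{\nabla\cdot J}=0$. Then
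\begin{equation}\label{lineq}
\T R=\frac1\e\big(L_{F_a}R+\nabla\cdot J\big)+Z
\end{equation}
has a unique solution $R\in X^s_k$, and
\[
\|R\|_X^2\ls\EE(R)\big|_{t=0}+\int_0^{t_0}\Big(\frac1\e\EE(J)+\|Z\|_{H^s(\Omega;H^{-1}_k)}^2\Big)\ud t .
\]
\end{proposition}

\begin{proof}
For fixed $\e$, existence is standard. The operator $\C[\cdot,F_a]$ satisfies \eqref{garding}, so Lions' theorem applies after a vanishing viscosity in $x$ is added. The operator $\C[F_a,\cdot]$ maps $H^0_k$ to $H^{-1}_k$ with a norm in $L^2_t$, and it is included by Picard iteration. The energy identity is justified by mollification in $x$, which commutes with $\T$.

We prove the uniform bound. Put $\psi=R/W$, and abbreviate $D=D(R)$ and $E=E(R)$. Then
\begin{equation}\label{identity}
\frac12\frac{\mathrm d}{\mathrm dt}\int E\ud x=-\frac12\iint(\T W)\psi^2\ud p\ud x+\int\Big(\frac1\e(L_{F_a}R+\nabla\cdot J,\psi)+(Z,\psi)\Big)\ud x .
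\end{equation}

\paragraph{Transport Term:}
Since $\mu$ is nonincreasing, $-\T W\le Cp^0\M/\mu$. We use \eqref{split} for $p^0\ge\e^{-1/2}$, and write $\psi=\psi^\perp+\PP\psi$ elsewhere. This gives
\[
\frac1\mu\int p^0\M\psi^2\ls\int m\psi^2+\frac{\e^{-1/2}}\mu\int\M|\psi^\perp|^2+\frac1\mu\int p^0\M|\PP\psi|^2\ls\e^{-1/2}D+E .
\]

\paragraph{Collision Term:}
We claim that
\begin{equation}\label{coll}
(L_{F_a}R,\psi)\le-cD+C\Big(\mu+\frac v\mu\Big)E .
\end{equation}
By \eqref{m2}, \eqref{m3} and \eqref{app},
\[
E\big(J[R,V]+J[V,R]\big)\ls\mu^2(D+E)+v|R|_4^2\ls\mu^2(D+E)+\frac v\mu E .
\]
Since $\br{L_VR}=0$, the estimates \eqref{m1} and \eqref{m4} prove \eqref{coll} when $\mu\le\mu_*$, where $\mu_*$ is a small constant.

When $\mu\ge\mu_*$, we use \eqref{garding} with $h=F_a$ and $w=W^{-1/2}$. By \eqref{m2} it gives $(\C[R,F_a],\psi)\le-cD+CE$. In addition,
\[
|(\C[F_a,R],\psi)|^2\ls(1+v)|R|_4^2\,(D+E)\ls\mu_*^{-1}(1+v)E\,(D+E).
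\]
Since $1\le\mu/\mu_*$, this proves \eqref{coll} in the remaining case.

\paragraph{Source Terms:}
By \eqref{m4} and \eqref{m2}, for every $\delta>0$,
\[
|(\nabla\cdot J,\psi)|\le\delta(D+\mu E)+C_\delta E(J),\qquad|(Z,\psi)|\ls|Z|_{-1,k}^2+D+E .
\]
For small $\e$, we conclude from \eqref{identity} that
\begin{equation}\label{basic}
\frac{\mathrm d}{\mathrm dt}\int E\ud x+\frac c\e\int D\ud x\le\frac C\e\Big(\mu+\frac v\mu\Big)\int E\ud x+C\int\Big(\frac{E(J)}\e+|Z|_{-1,k}^2\Big)\ud x .
\end{equation}

\paragraph{Spatial Derivatives:}
The function $\p_x^\beta R$ solves \eqref{lineq} with the source $\p_x^\beta Z$ and the flux $\p_x^\beta J+J_\beta$, where
\[
J_\beta=\sum_{0\ne\gamma\le\beta}\binom\beta\gamma\Big(J[\p_x^{\beta-\gamma}R,\p_x^\gamma F_a]+J[\p_x^\gamma F_a,\p_x^{\beta-\gamma}R]\Big),\qquad\br{\nabla\cdot J_\beta}=0 .
\]
We have $|\p_x^\gamma F_a|_4\ls1$. Since $1/W\le\mu/\M$, we also have $(D+E)(\p_x^\gamma\M)\ls\mu$, and so $(D+E)(\p_x^\gamma F_a)\ls\mu+v$. By \eqref{m2} and \eqref{m3},
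\[
\e^{|\beta|-1}\int E(J_\beta)\ud x\ls\DD(R)+\Big(1+\frac v\mu\Big)\EE(R).
\]

\paragraph{Summary:}
Apply \eqref{basic} to $\p_x^\beta R$, multiply by $\e^{|\beta|}$ and sum over $|\beta|\le s$. The term $C\DD(R)$ is absorbed by $c\e^{-1}\DD(R)$. Gronwall's inequality and \eqref{app} complete the proof.
\end{proof}

\subsection{Nonlinear Estimate}

\begin{proposition}\label{nonlinear}
For $R,R'\in X^s_k$,
\[
\frac1\e\int_0^{t_0}\EE(J[R,R'])\ud t\ls\e^{-7/2}\|R\|_X^2\|R'\|_X^2,\qquad\sup_{t,x}|R|_4\ls\e^{-5/4}\|R\|_X .
\]
\end{proposition}

\begin{proof}
Let $y=x/\sqrt\e$. By \eqref{split}, $|\p_y^\beta W|\ls W$. Hence $U=W^{-1/2}(R,\nabla R)$ and $R'$ satisfy, by \eqref{m2},
\[
\|U\|_{H^s_yL^2_p}^2\ls\e^{-3/2}(\DD+\EE)(R),\qquad\|R'\|_{H^s_yH^0_4}^2\ls\e^{-5/2}\EE(R').
\]
The second bound and the embedding $H^2_y\subset L^\infty_y$ prove the second assertion. By \eqref{m3} and the Leibniz rule,
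\[
\EE(J[R,R'])\ls\e^{3/2}\sum_{|\beta|+|\gamma|\le s}\int|\p_y^\beta U|_0^2\,|\p_y^\gamma R'|_4^2\ud y\ls\e^{3/2}\|U\|_{H^s_yL^2_p}^2\|R'\|_{H^s_yH^0_4}^2 .
\]
In the last step, either one factor has order at most $s-2$ and is placed in $L^\infty_y$, or $s=2$, $|\beta|=|\gamma|=1$ and both are placed in $L^4_y$. The Sobolev constants are uniform in $\e$, also on the dilated torus. Thus $\EE(J[R,R'])\ls\e^{-5/2}(\DD+\EE)(R)\,\EE(R')$, and we integrate in time.
\end{proof}

\section{Proof of the Main Theorems}\label{s5}

\begin{proof}[Proof of Theorem \ref{thm2}]
We treat existence, positivity and uniqueness in turn.

\paragraph{Proof of Existence and the Energy Estimate:}
Let $Z_a=\e^{-1}\C[F_a,F_a]-\T F_a$. The function $F^\e=F_a+R$ solves \eqref{main} exactly when
\[
\T R=\frac1\e\big(L_{F_a}R+\C[R,R]\big)+Z_a .
\]
Let $R_1$ solve \eqref{lineq} with the given initial value, $J=0$ and $Z=Z_a$. Let $\mathcal B(R,R')$ solve \eqref{lineq} with zero initial value, $J=\frac12(J[R,R']+J[R',R])$ and $Z=0$. Propositions \ref{linear}, \ref{nonlinear} and \ref{coeff} give
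\[
\|R_1\|_X^2\ls\EE_0+\e^{2N},\qquad\|\mathcal B(R,R')\|_X\le C_1\e^{-7/4}\|R\|_X\|R'\|_X .
\]
Since $N\ge2$, we have $C_1\e^{-7/4}\|R_1\|_X\le\frac18$ if $c_0$ and $\e_0$ are small. The map $R\mapsto R_1+\mathcal B(R,R)$ is then a contraction of the ball of radius $2\|R_1\|_X$. Its fixed point satisfies \eqref{stab}.

\paragraph{Proof of Positivity:}
Proposition \ref{nonlinear} gives $\sup_{t,x}|R|_4\ls\e^{1/2}$. By \eqref{Abound} and \eqref{app}, $A[F^\e]\ge\frac\lambda2I$. Let $F_-=\min(F^\e,0)$. On $\{F^\e<0\}$ we have $|F_-|+|\nabla\M_\infty|\ls|F^\e-\M_\infty|$, so $F_-\in L^2_{t,x}H^1_k$. Testing \eqref{main} with $F_-$ and using \eqref{garding} with $w=1$, we get
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|F_-\|_{0,0}^2=\frac1\e\int(\C[F_-,F^\e],F_-)\ud x\le\frac C\e\|F_-\|_{0,0}^2 .
\]
Since $F_-(0)=0$, it follows that $F^\e\ge0$.

\paragraph{Proof of Uniqueness:}
Let $F'\in\M_\infty+X^s_k$ be another solution with the same data. Then $g=F'-F^\e$ solves $\e\T g=\C[g,F^\e]+\C[F',g]$. By \eqref{Jbound} and \eqref{garding},
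\[
\frac{\mathrm d}{\mathrm dt}\|g\|_{0,4}^2\le\frac C\e\Big(1+\sup_x|F'|_{1,4}^2\Big)\|g\|_{0,4}^2 .
\]
The coefficient is integrable in time because $s\ge2$. Hence $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose an integer $N'\ge N+1+(s+1)/2$. We have $F^{\e,N'}(0)=F_0^\ini$, so Theorem \ref{thm2} applies with $\EE_0=0$. By \eqref{m2},
\[
\|F^\e-F^{\e,N'}\|_{s,k}^2\ls\e^{-s-1}\EE(F^\e-F^{\e,N'})\ls\e^{2N'-s-1}\le\e^{2N+2}.
\]
Proposition \ref{coeff} gives $\|F^{\e,N'}-F^{\e,N}\|_{s,k}\ls\e^{N+1}$. This proves \eqref{allorders}. The estimate \eqref{rate} follows because $G_0\in H^\infty(\Omega;\YY)$, and $G_0=0$ for Maxwellian data.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tail}]
We follow fast particles from $x_0$ to $x_1$. Put $\omega=(x_1-x_0)/t_0$ and $[y]=\sqrt{1+|y|^2}$, and let $b\ge1$ be a large parameter. There is $K\ge1$, independent of $b$, such that for all $x,x',p$
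\begin{equation}\label{loglip}
|\log\M(x,p)-\log\M(x',b\omega)|\le(K-1)\big(|p-b\omega|+b|x-x'|\big).
\end{equation}
For $0\le t\le t_0$ define
\[
\zeta=\exp\Big(-K\big(1+3(t_0-t)\big)[p-b\omega]-K\big[b(x-x_0-t\omega)\big]\Big).
\]
Since $b|\hp-\omega|\le|b-p^0|+|p-b\omega|\le3[p-b\omega]$, we have $\T\zeta\ge0$. Moreover $|\nabla\zeta|+|\nabla^2\zeta|\ls\zeta$, uniformly in $b$. By \eqref{Abound} and $F^\e\ge0$,
\[
(\C[F^\e,F^\e],\zeta)=\int F^\e\Big(A[F^\e]:\nabla^2\zeta+\big(\nabla\cdot A[F^\e]+B[F^\e]\big)\cdot\nabla\zeta\Big)\ud p\ge-C|F^\e|_{1,4}\int F^\e\zeta\ud p .
\]
The function $\sup_x|F^\e|_{1,4}$ is integrable in time. So there are $c_\e,c_\e'>0$, independent of $b$, such that
\[
\iint F^\e\zeta\,\Big|_{t=t_0}\ge c_\e\iint\M\zeta\,\Big|_{t=0}\ge c_\e'\,b^{-3}e^{-b/T_0(x_0)}.
\]
On the other hand, \eqref{loglip} gives $\iint\M\zeta^2\le\iint\M\zeta\ls e^{-b/T_0(x_1)}$ at $t=t_0$. If $\M^{-1/2}(F^\e(t_0)-\M)$ were in $L^2$, the Cauchy--Schwarz inequality would give $\iint F^\e\zeta|_{t=t_0}\le C_\e e^{-b/(2T_0(x_1))}$. Since $T_0(x_0)>2T_0(x_1)$, the two bounds are incompatible as $b\to\infty$.
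\end{proof}

\appendix
\section{Appendix: Construction of the Expansion}

Let $\ZZ$ be the space of functions $Z$ with $\int_0^\infty(1+\tau)^k|Z|_{-1,k}^2\ud\tau<\infty$ for all $k\geq0$. By \eqref{Jbound}, $\C$ is continuous from $\YY\times\YY$ to $\ZZ$. The same holds if one argument is instead a polynomial in $\tau$, of fixed degree, with coefficients in $H^1_\infty$.

\begin{lemma}\label{linlayer}
Let $\theta$ range over a compact subset of $\Theta$ and $V$ over a bounded subset of $\YY$, with $A[\M_\theta+V(\tau)]\ge\lambda I$ for a fixed $\lambda>0$. Let $g_0\in H^0_\infty$ and $Z\in\ZZ$ satisfy $\br{g_0}=\br Z=0$. Then
\begin{equation}\label{ll}
\p_\tau g=L_{\M_\theta+V}\,g+Z,\qquad g(0)=g_0,
\end{equation}
has a unique solution $g\in\YY$, and $\br g=0$. Each seminorm of $g$ is bounded by a uniform constant times a seminorm of $(g_0,Z)$. If $\theta,V,g_0,Z$ are $C^j$ functions of $x$, then so is $g$, and its derivatives solve the differentiated equations.
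\end{lemma}

\begin{proof}
Existence and uniqueness on bounded intervals follow as in Proposition \ref{linear}. The conservation laws give $\br g=0$. By \eqref{z1} and \eqref{Jbound},
\[
\frac{\mathrm d}{\mathrm d\tau}E_k(g)+2c|g|_{k,*}^2\le C|V|_4^2|g|_{k,*}^2+C|V|_{1,k}^2E_k(g)+C|Z|_{-1,k+1}^2 .
\]
There is a uniform time $\tau_k$ after which the first term on the right can be absorbed. For $\tau\le\tau_k$ we use \eqref{garding} instead, and get
\[
\frac{\mathrm d}{\mathrm d\tau}E_k(g)+c|g|_{k,*}^2\le C\big(1+|V|_{1,k}^2\big)E_k(g)+C|Z|_{-1,k+1}^2 .
\]
So Lemma \ref{decay} applies, with $b_k=C(\mathbf 1_{[0,\tau_k]}+|V|_{1,k}^2)$ and $z_k=C|Z|_{-1,k+1}^2$.

If $g'$ is the solution for $(\theta',V',g_0',Z')$, then $g-g'$ solves \eqref{ll} with the source
\[
Z-Z'+L_{\M_\theta-\M_{\theta'}+V-V'}\,g',
\]
which has zero moments. This proves continuous dependence on the data. Applied to difference quotients, it proves differentiability. Higher derivatives follow by induction.
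\end{proof}

\begin{proposition}\label{coeff}
Assume \eqref{hyp}, let $F_n^\ini\in H^\infty(\Omega;H^0_\infty)$ for $n\ge1$, and let $t_0<t_*$. Then \eqref{hilbert} and \eqref{layer}, with the initial conditions in \eqref{expan}, have solutions
\[
F_n\in C^\infty\big([0,t_0];H^\infty(\Omega;H^1_\infty)\big)\quad(n\ge1),\qquad G_n\in H^\infty(\Omega;\YY)\quad(n\ge0).
\]
For all $N,s,k$ and small $\e$, the function $F_a=F^{\e,N}$ satisfies \eqref{app}, and $Z_a=\e^{-1}\C[F_a,F_a]-\T F_a$ satisfies
\begin{equation}\label{residual}
\int_0^{t_0}\|Z_a\|_{H^s(\Omega;H^{-1}_k)}^2\ud t\ls\e^{2N}.
\end{equation}
\end{proposition}

\begin{proof}
We construct $G_0$ first, and then $F_n$ and $G_n$ by induction.

\paragraph{The Leading Layer:}
Apply Theorem \ref{thm3} to the set consisting of $\M_\infty$ and all the functions $F_0^\ini(x,\cdot)$. Let $f,f'$ be two of the resulting solutions, with Maxwellians $\M,\M'$. The functions $g=f-\M$ and $g'=f'-\M'$ lie in a bounded subset of $\YY$. With $V=(g+g')/2$,
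\begin{equation}\label{diff}
\p_\tau(g-g')=L_{\M+V}(g-g')+L_{\M-\M'}\,g' .
\end{equation}
Here $\M+V=\frac12(f+f')+\frac12(\M-\M')$. By Lemmas \ref{ell} and \ref{match} and \eqref{Abound}, $A[\M+V]$ is uniformly positive when $|f(0)-f'(0)|_4$ is small. In that case Lemma \ref{linlayer} bounds each seminorm of $g-g'$ by $C|f(0)-f'(0)|_k$ for some $k\ge4$. When $|f(0)-f'(0)|_4$ is not small, this bound is trivial.

Let $G_0(\cdot,x)$ be the function $g$ for the datum $F_0^\ini(x,\cdot)$. Taking $f'=\M_\infty$, we see that each seminorm of $G_0$ lies in $L^2(\Omega)\cap L^\infty(\Omega)$. Taking the data at two nearby points, we see that $G_0$ is continuous in $x$. By \eqref{diff} and the continuous dependence in Lemma \ref{linlayer}, its difference quotients converge in $\YY$, and
\[
\p_\tau\p_{x_i}G_0=L_{\M(0)+G_0}\,\p_{x_i}G_0+L_{\p_{x_i}\M(0)}\,G_0 .
\]
By the same lemma, $G_0\in C^j$ implies $\p_{x_i}G_0\in C^j$. So $G_0$ is smooth. Each $\p_x^\beta G_0$, $\beta\neq0$, solves \eqref{ll}. Its source is a sum of bilinear terms, in which one factor is a lower-order derivative of $G_0$ and the other is such a derivative or a derivative of $\M(0)$. Induction on $|\beta|$ gives $G_0\in H^\infty(\Omega;\YY)$.

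\paragraph{Higher-Order Terms:}
Let $n\ge1$. Suppose that the terms of order less than $n$ are known and that $\br{\T F_{n-1}}=0$. For $n=1$ this is \eqref{symm}. Taking moments in \eqref{layer} shows that $\br{G_n}$ must equal
\[
a_n(\tau,x):=\int_\tau^\infty\br{\hp\cdot\nabla_xG_{n-1}}\ud\tau' ,
\]
which decays rapidly in $\tau$. We seek $F_n=\M\,\chi\cdot\theta^{(n)}+F_n^\perp$, where Lemma \ref{zero} defines
\[
F_n^\perp:=L_\M^{-1}\Big(\T F_{n-1}-\sum_{i+j=n,\ i,j\ge1}\C[F_i,F_j]\Big).
\]
Since $L_\M(\M\chi)=0$, this solves \eqref{hilbert}. The condition $\br{\T F_n}=0$ becomes
\[
\br{\T(\M\,\chi\cdot\theta^{(n)})}=-\br{\hp\cdot\nabla_xF_n^\perp}.
\]
This is a linear symmetric hyperbolic system for $\theta^{(n)}$ with the principal part of \eqref{symm}. We solve it in $C^\infty([0,t_0];H^\infty(\Omega))$, with the initial value determined by $\br{F_n(0)}=\br{F_n^\ini}-a_n(0)$.

Now $\tilde F_n$ is known, and \eqref{layer} reads
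\[
\p_\tau G_n=L_{\M(0)+G_0}G_n+Z_n,\qquad Z_n\in H^\infty(\Omega;\ZZ),\qquad\br{Z_n}=\p_\tau a_n .
\]
Choose $\chi^*\in C_c^\infty(\R^3;\R^5)$ with $\int\chi\otimes\chi^*\ud p=I$, and put $G_n=a_n\cdot\chi^*+g$. Then $g$ must solve \eqref{ll} with
\[
Z=Z_n-\p_\tau a_n\cdot\chi^*+L_{\M(0)+G_0}(a_n\cdot\chi^*),\qquad g_0=F_n^\ini-F_n(0)-a_n(0)\cdot\chi^* .
\]
Both have zero moments. Lemma \ref{linlayer}, applied to $g$ and its $x$-derivatives, gives $G_n\in H^\infty(\Omega;\YY)$.

\paragraph{The Residual:}
Let $Y=\sum_{n\le N}\e^n\big(F_n(\e\tau)-\tilde F_n(\tau)\big)$. By Taylor's formula, $Y=O(\e^{N+1}(1+\tau)^{N+1})$ in $H^\infty(\Omega;H^1_\infty)$ for $\e\tau\le t_0$. By \eqref{hilbert} and \eqref{layer},
\[
\e Z_a=\sum_{\substack{i,j\le N\\ i+j>N}}\e^{i+j}\Big(\C[F_i,F_j]+\C[G_i,G_j]+L_{\tilde F_i}G_j\Big)+\sum_{j\le N}\e^jL_YG_j-\e^{N+1}\big(\T F_N+\hp\cdot\nabla_xG_N\big).
\]
The rapid decay of the $G_j$ absorbs all powers of $\tau$. So \eqref{Jbound} gives \eqref{residual}.

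\paragraph{Proof of \eqref{app}:}
We have $V=F_a-\M=G_0(t/\e)+\e V_1$, where $V_1$ is bounded in $X^{s+2}_k$. Hence $\sup_x|V|_4\ls\mu$. Clearly $\int_0^{t_0}\mu\ud t\ls\e$. By the Sobolev embedding in $x$,
\[
\int_0^{t_0}\frac v{\e\mu}\ud t\ls\int_0^\infty(1+\tau)^2\|G_0\|_{H^{s+2}(\Omega;H^1_k)}^2\ud\tau+\int_0^{t_0}\|V_1\|_{H^{s+2}(\Omega;H^1_k)}^2\ud t\ls1 .
\]
These bounds cover both cases in \eqref{weight}, since $G_0=0$ when $\mu=\e$.

Finally, $F_a$ is within $O(\sqrt\e)$, in $L^\infty(\Omega;H^0_4)$, of $\M(0)+G_0(t/\e)$ for $t\le\sqrt\e$, and of $\M(t)$ for $t\ge\sqrt\e$. Both functions are nonnegative and satisfy the hypotheses of Lemma \ref{ell} uniformly. By \eqref{Abound}, $A[F_a]\ge\lambda I$ for small $\e$.
\end{proof}

\end{document}
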